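\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\TT}{\mathbb T}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\no}[1]{{:}#1{:}}
\newcommand{\Och}{\Omega^{\mathrm{ch}}}
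\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\U}{\operatorname{U}}
\title{(0,2) mirror symmetry on all primary Hopf surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend $(0,2)$ mirror symmetry from homogeneous Hopf surfaces to all complex structures on $S^3\times S^1$. The mirror map is a Fricke involution in the logarithms of the eigenvalues of the contraction. The currents exchanged by the duality generate $N=2$ superconformal algebras, for a suitable metric, exactly when the surface is of class $1$. Mirrors always have isomorphic equivariant half-twisted models, and we determine when equivariance can be dropped in cohomology. We also construct mirror pairs, in general of different topology, from every compact connected Lie group of even dimension.
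\end{abstract}

\maketitle

\section{Introduction}

The target of a $(0,2)$ sigma model need not be K\"ahler. Without gauge fields, it is a complex manifold with a pluriclosed metric, meaning that the torsion $H=-d^c\omega$ is closed. Physicists expect $(0,2)$ models to occur in mirror pairs with matching half-twisted theories \cite{MSS,Wit}. Following Borisov \cite{Bor}, one can express this as an isomorphism of vertex algebras which acts on the current $J$ and the Neveu--Schwarz vector $G$ of an $N=2$ superconformal algebra by the \emph{mirror involution}
\begin{equation}\label{eq:involution}
J\longmapsto-\hat J,\qquad G\longmapsto\hat G.
\end{equation}

The first compact non-K\"ahler examples are due to \'Alvarez-C\'onsul, De Arriba de La Hera and Garcia-Fernandez \cite{AAG}. They take the Hopf surfaces defined by a real homothety, with their bi-invariant metrics on $\SU(2)\times\U(1)$. For fixed flux $\ell$ this is a family with one real parameter $x$. They prove that T-duality realises \eqref{eq:involution} in the chiral de Rham complex, with $\hat x=1/\ell x$, and identifies the circle-equivariant half-twisted models \cite[Theorems 4.18 and 4.21]{AAG}. The same authors later removed homogeneity from the construction of $N=2$ embeddings \cite{AAG2}. That work requires a solution of the twisted Hull--Strominger system or a holomorphic volume form, and a generic Hopf surface with a pluriclosed metric provides neither. Cusenza \cite{Cus} has recently studied T-duals of pluriclosed solitons, and found a T-dual of the standard Hopf surface which is not Bismut Hermitian--Einstein. To our knowledge, the mirror of a general Hopf surface has not been determined.

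In this paper we treat every complex structure on $S^3\times S^1$. By Kodaira \cite{Kod,Kod2}, these are the primary Hopf surfaces $X_Z=(\C^2\setminus\{0\})/\la\exp(2\pi iZ)\ra$, where
\begin{equation}\label{eq:Z}
Z=\tau_1z_1\partial_1+\tau_2z_2\partial_2+\epsilon z_2^m\partial_1,\qquad \im\tau_j>0,\quad \epsilon(\tau_1-m\tau_2)=0,
\end{equation}
and $m\geq1$ is an integer. The surface is of \emph{class $1$} if $\epsilon=0$, and of \emph{class $0$} otherwise. The field $iZ$ generates a free circle action. We prove that the T-dual of any invariant pluriclosed metric of flux $\ell$ lives on $X_{\hat Z}$, where
\begin{equation}\label{eq:mirrormap}
\hat Z=-\frac{Z}{\ell\,\tau_1\tau_2},\qquad\text{so that}\qquad(\hat\tau_1,\hat\tau_2)=\Big(-\frac1{\ell\tau_2},\,-\frac1{\ell\tau_1}\Big).
\end{equation}
As in \cite{AAG}, the mirror of $X_Z$ is the complex conjugate of this T-dual. The pairs of \cite{AAG} form the ray $\tau_1=\tau_2=ix$, $\epsilon=0$, up to the normalisation of $\ell$ and $x$.

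Our main result is Theorem \ref{thm:main}. It shows that T-duality realises \eqref{eq:involution} for currents canonically attached to the geometry. On every surface of class $1$ there is a metric for which these currents generate $N=2$ algebras, of central charge $6+6/\ell$. On a surface of class $0$ there is none. The isomorphism of equivariant half-twisted models holds for both classes (Theorem \ref{thm:half}). In cohomology, equivariance can be dropped for the pairs of \cite{AAG}, for all surfaces of class $0$ and for very general surfaces of class $1$. It cannot always be dropped, and Theorem \ref{thm:full} gives the exact condition.

Our metrics on class $1$ come from the $O(d,d)$ deformations of Wess--Zumino--Witten models, which are known in physics \cite{GK,HS}. Their currents split as in the Kazama--Suzuki construction \cite{KS}. The division into classes agrees with the existence of steady pluriclosed solitons, proved for class $1$ by Streets \cite{Str} and excluded for class $0$ by Zhang and Zhou \cite{ZZ}. We do not use these two theorems. We do not treat secondary Hopf surfaces or winding sectors.

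\subsection*{Outline of the paper}
Section \ref{sec:currents} attaches a current to a pluriclosed metric and a volume form, constructs automorphisms which move these currents, and derives an obstruction to supersymmetry. Section \ref{sec:groups} applies the automorphisms to an embedding from \cite{AAG}, and obtains families of $N=2$ algebras on compact Lie groups. Section \ref{sec:mirror} proves \eqref{eq:mirrormap} and the main theorem. The constant $\ell\tau_1\tau_2$ arises there from the norm of a section of a holomorphic Courant algebroid, which we evaluate at the origin of $\C^2$. Section \ref{sec:applications} studies the non-equivariant model and mirrors in higher dimensions.

\section{Currents on exact Courant algebroids}\label{sec:currents}

\subsection{Background on the chiral de Rham complex}
Let $E$ be an exact Courant algebroid over an oriented manifold $M$, with anchor $\pi$. In an isotropic splitting,
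\[
\la X+\xi,Y+\eta\ra=\xi(Y)+\eta(X),\qquad[X+\xi,Y+\eta]=[X,Y]+L_X\eta-\iota_Yd\xi+\iota_Y\iota_XH.
\]
This pairing is twice the one in \cite{AAG}. Functions and sections may be complex.

The chiral de Rham complex $\Och(E)$ is a sheaf of SUSY vertex algebras \cite{Hel,MSV}; see \cite[Proposition 4.16]{AAG}. It has an odd derivation $S$ whose square is the translation operator $T$. It is generated by functions $f,g$, which are even of weight $0$, and sections $a,b$ of $E$, which are odd of weight $\frac12$. The relations are
\begin{equation}\label{eq:rel}
\begin{gathered}
\no{fg}=fg,\qquad\no{fa}=fa,\qquad Sf=df,\qquad[f_\lambda g]=[a_\lambda f]=0,\\
[Sa_\lambda f]=\pi(a)f,\qquad[a_\lambda b]=\la a,b\ra,\qquad[Sa_\lambda b]=[a,b],
\end{gathered}
\end{equation}
and the constant function $1$ is the vacuum. It follows that $[Sa_\lambda Sb]=S[a,b]+\lambda\la a,b\ra$. Sections of $\Och(E)$ are finite sums of elements of homogeneous weight. The $\Lambda$-bracket is $[v_\Lambda w]=[Sv_\lambda w]+\chi[v_\lambda w]$.

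\begin{definition}
Given an even element $J$, put $G=-(SJ)_{(0)}J$. We call $J$ an \emph{$N=2$ current} of central charge $c$ if
\begin{equation}\label{eq:N2}
[J_\Lambda J]=-\Big(G+\frac c3\lambda\chi\Big),\qquad[G_\Lambda J]=(2T+2\lambda+\chi S)J.
\end{equation}
\end{definition}

These identities imply all the relations of the $N=2$ superconformal algebra \cite[Remark 3.3]{AAG}. They are unchanged by $J\mapsto-J$, and so is $G$.

\subsection{The current of a pluriclosed structure}
Let $\dim M=2n$. A \emph{pluriclosed structure} on $E$ is an involutive isotropic subbundle $l\subset E_\C$ of rank $n$, with $\la a,\bar a\ra>0$ for $0\neq a\in l$. It determines an orthogonal decomposition $E=V_+\oplus V_-$, with $V_+\otimes\C=l\oplus\bar l$ and $V_-$ negative definite.

We recall the following facts from \cite{Gua}; see also \cite{GJS}. A pluriclosed structure amounts to a complex structure with $T^{1,0}=\pi(l)$ and a Hermitian metric $g$, such that $H=-d^c\omega$ in the splitting where $V_\pm$ is the graph of $\pm g$. The quotient
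\[
\cQ=\bar l^\perp/\bar l\cong V_-\otimes\C
\]
is an exact holomorphic Courant algebroid. A section $s$ of $\bar l^\perp$ is holomorphic in $\cQ$ when $[\bar l,s]\subset\bar l$, and its anchor is $(\pi s)^{1,0}$. On a complex surface, exact holomorphic Courant algebroids are classified by $H^1(\Omega^2)$. The class of $\cQ$ is a fixed non-zero multiple of $[\partial\omega]$.

Fix a volume form $\mu$, and write $\dv a=L_{\pi a}\mu/\mu$. Let $e_j$ be a local frame of $l$, and let $e^j$ be the dual frame of $\bar l$. Define
\begin{equation}\label{eq:J}
u=\sum_j\big([e^j,e_j]+\dv(e^j)e_j-\dv(e_j)e^j\big),\qquad J(l,\mu)=i\Big(\sum_j\no{e^je_j}-Su\Big).
\end{equation}
This is an intrinsic form of the current in \cite[Theorem 3.16]{AAG}; currents with such a correction term go back to Heluani and Zabzine \cite{HZ}. We use the same formula when $\la a,\bar a\ra$ is negative definite on $l$.

\begin{lemma}\label{lem:frame}
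A change of frame alters $u$ by a closed one-form and leaves $J(l,\mu)$ unchanged. Moreover, $J(\bar l,\mu)=-J(l,\mu)$.
\end{lemma}

\begin{proof}
Put $\Delta(a,b)=[a,b]+\dv(a)b-\dv(b)a$. Quasi-associativity and the Courant algebroid axioms give
\[
\no{(fa)b}-\no{a(fb)}=\la a,b\ra Tf,\qquad\Delta(fa,b)-\Delta(a,fb)=\la a,b\ra df.
\]
If $e^j$ is replaced by $\sum_kP_{jk}e^k$, then $\sum\no{e^je_j}$ changes by $\tr(P^{-1}TP)$, and $u$ changes by $\tr(P^{-1}dP)$. Functions and one-forms generate a supercommutative subalgebra, in which
\[
S\tr(P^{-1}dP)=\tr(P^{-1}TP)-\tr\big((P^{-1}dP)^2\big).
\]
The last trace vanishes because $dP$ is odd. For the final claim, $\la e^j,e_j\ra$ is constant, so both terms of $J$ are skew in $e^j,e_j$.
\end{proof}

\subsection{Rotations}
Let $\fa\subset\Gamma(E)$ be a finite-dimensional space of real sections on which the bracket vanishes and the pairing is constant and non-degenerate. Then $E$ is the sum of the trivial bundle spanned by $\fa$ and its orthogonal complement. We extend each $\phi\in O(\fa)$ to $E$ by the identity on the complement. Let $\Och(E)^\fa$ be the joint kernel of the operators $(Sa)_{(0)}$, for $a\in\fa$. Let $\mathcal F$ be the free field algebra generated by $\fa$ and $S\fa$, and let $\mathcal C$ be its commutant.

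\begin{lemma}\label{lem:rot}
We have $\Och(E)^\fa=\mathcal F\otimes\mathcal C$. The automorphism $\phi^{\mathrm{ch}}=\phi\otimes1$ fixes invariant functions and acts by $\phi$ on invariant sections of $E$. If a pluriclosed structure $l$ has invariant local frames and $\mu$ is invariant, then $\phi l$ is a pluriclosed structure and
\[
\phi^{\mathrm{ch}}J(l,\mu)=J(\phi l,\mu).
\]
\end{lemma}

\begin{proof}
On $\Och(E)^\fa$, the modes of $\fa$ and $S\fa$ generate non-degenerate Clifford and Heisenberg algebras, with the Heisenberg zero modes acting trivially. The annihilation operators lower the weight, so they act locally nilpotently. The algebraic Stone--von Neumann theorem gives the decomposition. Both factors are $S$-stable.

An invariant section is $b=\sum f_ka_k+b'$, where $a_k$ is a basis of $\fa$, the $f_k$ are invariant functions, and $b'$ is invariant and orthogonal to $\fa$. By \eqref{eq:rel}, the $f_k$ and $b'$ lie in $\mathcal C$. Hence $\phi^{\mathrm{ch}}b=\phi b$. Since $[b_1,b_2]=(Sb_1)_{(0)}b_2$, the map $\phi$ preserves brackets of invariant sections. It also preserves their divergences, because $\dv(fa)=0$ for invariant $f$ and $a\in\fa$. The last assertion now follows from \eqref{eq:J}.
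\end{proof}

\subsection{An obstruction to supersymmetry}
Fix a pluriclosed structure $l$ and a volume form $\mu$. By Lemma \ref{lem:frame}, the derivation
\[
\cL=i[u,\cdot\,]
\]
of $E$ is globally defined. It is real, since $\bar u=-u$ in a frame with $e^j=\bar e_j$. It covers the vector field $Y=i\pi(u)$.

\begin{proposition}\label{prop:sym}
If $J=J(l,\mu)$ is an $N=2$ current, then $\cL$ preserves $l$, $\bar l$ and $V_-$.
\end{proposition}

\begin{proof}
Let $I$ be the endomorphism equal to $i$, $-i$, $0$ on $l$, $\bar l$, $V_-$. By \eqref{eq:rel}, the operator $R=J_{(0)}$ acts as $-Y$ on functions and as $-(I+\cL)$ on sections. By \eqref{eq:N2}, we have $R(SJ)=G$ and $RG=-SJ$. As $(SJ)_{(0)}=[S,R]$, this gives
\[
[R,[R,[R,S]]]=-[R,S].
\]
We evaluate this identity on functions. For a bundle map $\theta\colon T^*M\to E$, put $\cD\theta=I\theta+\cL\theta-\theta L_Y$. Then $[R,\theta\circ d]=-(\cD\theta)\circ d$. So the inclusion $\jmath\colon T^*M\to E$ satisfies
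\begin{equation}\label{eq:D3}
\cD(\cD^2\jmath+\jmath)=0.
\end{equation}
With a prime denoting the commutator with $\cL$, this reads $(2II'+I'I+I'')\jmath=0$. The endomorphisms $I,I',I''$ are skew, so $\la(I^2)'\xi,\xi\ra=0$ for every covector $\xi$. Since $\la I^2\xi,\xi\ra=-\frac12|\xi|_g^2$, the field $Y$ is Killing.

Identify $V_\pm$ with $T^*M$ by $\xi\mapsto\frac12(\xi\pm\xi^\sharp)$, so that $\jmath=(1,1)$. In the splitting given by $V_+$, the derivation $\cL$ is $L_Y$ plus contraction with a two-form. Thus there is a skew endomorphism $\beta$ such that
\[
\cD(P,Q)=\big(IP+\dot P+\beta(P-Q),\ \dot Q+\beta(P-Q)\big),
\]
where a dot denotes $L_Y$. We find $\cD\jmath=(I,0)$ and $\cD^2\jmath+\jmath=(\dot I+\beta I,\,1+\beta I)$. The difference of the two components of \eqref{eq:D3}, and its second component, give
\begin{equation}\label{eq:ode}
\ddot I=-I\dot I-I\beta I,\qquad\dot\beta I+2\beta\dot I=\beta.
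\end{equation}
Lemma \ref{lem:trace}, applied along the isometric flow of $Y$, shows that $\dot I=\beta=0$.
\end{proof}

The next lemma is a Bochner formula. A similar use of holomorphic sections of $\cQ$, for Bismut Hermitian--Einstein metrics, is made in \cite{GJS}.

\begin{lemma}\label{lem:bochner}
Assume that $M$ is compact. If $s\in\Gamma(V_-\otimes\C)$ is holomorphic and $\cL s=0$, then $\bar s$ is holomorphic.
\end{lemma}

\begin{proof}
For $a\in V_+\otimes\C$, put $D_as=[a,s]_-$. This is tensorial in $a$ and compatible with the pairing. Take $e^j=\bar e_j$, and put $A_{jk}=\la s,[e^k,e_j]\ra$. Involutivity of $l$ and holomorphicity of $s$ give
\[
[e_j,s]_+=\sum_kA_{jk}e_k,\qquad[e^j,s]=-\sum_kA_{kj}e^k.
\]
By the Jacobi identity,
\begin{align*}
\sum_j\la D_{e^j}D_{e_j}s,\bar s\ra&=\sum_j\big\la[[e^j,e_j],s]+[e_j,[e^j,s]]-[e^j,[e_j,s]_+],\bar s\big\ra\\
&=\sum_j\la[[e^j,e_j],s],\bar s\ra-\sum_{j,k}A_{jk}\la[e_k,e^j]+[e^j,e_k],\bar s\ra.
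\end{align*}
The last sum vanishes. Since $D_{e^j}s=0$, we obtain
\[
\dv\Big(\sum_j\la D_{e_j}s,\bar s\ra e^j\Big)=\la[u,s],\bar s\ra+\sum_j\la D_{e_j}s,\overline{D_{e_j}s}\ra.
\]
The section on the left is globally defined, and $[u,s]=0$. Integrate against $\mu$. As $V_-$ is definite, $D_{e_j}s=0$ for all $j$, that is, $D_{e^j}\bar s=0$.
\end{proof}

\section{Superconformal vertex algebras on compact Lie groups}\label{sec:groups}

We now construct $N=2$ currents which need not come from left-invariant metrics. Let $K$ be a compact connected Lie group of dimension $2n$, with an invariant inner product $B$ on $\fk$ and Haar form $\mu$. Let $E$ be the exact Courant algebroid twisted by the Cartan form, $H(a,b,c)=\pm\frac12B(a,[b,c])$. By \cite{ABM}, for the appropriate sign, $E$ is trivialised by the sections
\begin{equation}\label{eq:LR}
a_L=a^L+\tfrac12B(\theta^L,a),\qquad a_R=-a^R+\tfrac12B(\theta^R,a),\qquad a\in\fk.
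\end{equation}
Here $a^L,a^R$ are the left- and right-invariant vector fields, and $\theta^L,\theta^R$ are the Maurer--Cartan forms. These sections form commuting, orthogonal copies $\fk_L,\fk_R$ of $\fk$, with pairings $B$ and $-B$. They have zero divergence.

Choose a maximal torus $\TT$, of even dimension $r$, and a set of positive roots. Let $\fn\subset\fk_\C$ be the sum of the positive root spaces. Let $\rho\in\ft^*$ be half the sum of the positive roots, divided by $i$. Put $\fa=\ft_L\oplus\ft_R$. Call $\fp\subset\fa_\C$ \emph{positive} if it is isotropic of dimension $r/2$, and $\la p,\bar p\ra>0$ for $0\neq p\in\fp$. Then $\fn_L\oplus\fp$ is closed under the bracket, so it spans a pluriclosed structure $l_\fp$. If $\fq\subset\fa_\C$ is isotropic of dimension $r/2$ and orthogonal to $\fp\oplus\bar\fp$, we write $l'_\fq$ for the span of $\fn_R\oplus\fq$.

We need the following case of \cite[Theorem 3.16]{AAG}, at level $1$; see also \cite{Get}.

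\begin{theorem}[\cite{AAG}]\label{thm:AAG}
Let $\mathfrak g=l\oplus\bar l$ be a complex quadratic Lie algebra, where $l,\bar l$ are isotropic subalgebras with dual bases $e_j,e^j$. Put $u=\sum[e^j,e_j]=u_l+u_{\bar l}$, and assume that $u_l-u_{\bar l}$ normalises $l$ and $\bar l$. Then $i(\sum\no{e^je_j}-Su)$ is an $N=2$ current in the superaffine vertex algebra of $\mathfrak g$, of central charge $3\dim l-3\la u,u\ra$.
\end{theorem}

\begin{theorem}\label{thm:groups}
For all $\fp,\fq$ as above, $J(l_\fp,\mu)$ and $J(l'_\fq,\mu)$ are $N=2$ currents, of central charges $3n+12|\rho|^2$ and $3n-12|\rho|^2$. The algebras they generate commute.
\end{theorem}

\begin{proof}
First take $\fp_0\subset(\ft_L)_\C$ and $\fq_0\subset(\ft_R)_\C$. By \eqref{eq:rel}, $\fk_L$ and $\fk_R$ generate commuting quotients of superaffine vertex algebras. For $l_{\fp_0}$, the element $u=\sum_{\alpha>0}[e^\alpha,e_\alpha]$ lies in $(\ft_L)_\C$, and $\la u,a_L\ra=-2i\rho(a)$ for $a\in\ft$. So $\la u,u\ra=-4|\rho|^2$, and Theorem \ref{thm:AAG} applies. The same holds for $l'_{\fq_0}$, with $-B$ in place of $B$.

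For general $\fp$, with dual bases $p_j,p^j$ of $\fp,\bar\fp$, we have
\[
J(l_\fp,\mu)=J_\fn+i\sum_j\no{p^jp_j},\qquad J_\fn=i\Big(\sum_{\alpha>0}\no{e^\alpha e_\alpha}-Su\Big).
\]
The second summand lies in the algebra $\mathcal F$ of Lemma \ref{lem:rot}. For $a\in\fa$, we have $[a_\lambda J_\fn]=0$, and the Wick formula gives
\[
[Sa_\lambda J_\fn]=i\lambda\Big(\sum_{\alpha>0}\la[a,e^\alpha],e_\alpha\ra-\la a,u\ra\Big)=0.
\]
Thus $J_\fn\in\mathcal C$. The current of $l'_\fq$ splits in the same way. Choose $\phi\in O(\fa)$ with $\phi\fp_0=\fp$ and $\phi\fq_0=\fq$. Then $\phi^{\mathrm{ch}}$ carries the currents for $\fp_0,\fq_0$ to those for $\fp,\fq$.
\end{proof}

\section{$(0,2)$ mirror symmetry}\label{sec:mirror}

\subsection{Pluriclosed structures on Hopf surfaces}
Let $W=\C^2\setminus\{0\}$, and let $Z$ be as in \eqref{eq:Z}. The flow of $iZ$ is
\[
F(z,t)=\exp(itZ)z=\big(e^{i\tau_1t}(z_1+i\epsilon tz_2^m),\ e^{i\tau_2t}z_2\big),
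\]
which is entire in $t$. Rescaling $z_1$, we may take $\epsilon$ so small that the real flow crosses the unit sphere inwards. Then $F\colon S^3\times\R\to W$ is a diffeomorphism. It identifies $X=X_Z$ with $M=S^3\times\R/2\pi\Z$, and $\partial_t$ generates the circle action. We write $\gamma=\exp(2\pi iZ)$.

We use the Hodge numbers $h^{1,0}=h^{1,1}=0$ and $h^{0,1}=h^{2,1}=1$ of $X$, and the fact that $\bar\partial t$ spans $H^{0,1}(X)$ \cite[Chapters IV and V]{BHPV}.

Define the \emph{flux} $\ell$ of a pluriclosed metric by $\int_{S^3}H=4\pi^2\ell$. Let $C\subset X$ be the elliptic curve $z_2=0$. The function $\log|z_2|+t\im\tau_2$ descends to $X$, and its $dd^c$ pairs to zero with $\omega$. With $d^c=i(\bar\partial-\partial)$, the Poincar\'e--Lelong formula and Stokes' theorem give
\begin{equation}\label{eq:area}
\int_C\omega=-\frac{\im\tau_2}{2\pi}\int_Xdt\wedge H=4\pi^2\ell\,\im\tau_2.
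\end{equation}
In particular, $\ell>0$. Every compact complex surface has a pluriclosed metric \cite{Gau}. Averaging and scaling, we get circle-invariant ones on $X$ of any flux $\ell>0$.

Identify $M$ with $K=\SU(2)\times\U(1)$, sending a matrix in $\SU(2)$ to its first column. Take $B(a,b)=-\ell\tr(ab)$ on $\mathfrak{su}(2)$, and any metric on the centre. Let $E_\ell$ be the Courant algebroid of Section \ref{sec:groups}. It is the product of a Courant algebroid over $S^3$ with the one spanned by $\partial_t,dt$ over the circle. With $h=\operatorname{diag}(i,-i)$, the space $\fa$ has the isotropic basis
\[
\xi_1=\tfrac12(h_L-h_R),\quad\xi_2=\tfrac12(h_L+h_R),\quad\partial_t,\quad dt.
\]
The non-zero pairings are $\la\xi_1,\xi_2\ra=\ell$ and $\la\partial_t,dt\ra=1$. The vector field $\pi(\xi_j)$ rotates the coordinate $z_j$ with period $2\pi$. For $\tau=(\tau_1,\tau_2)$, put
\begin{equation}\label{eq:nu}
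\nu_\tau=\partial_t-\tau_1\xi_1-\tau_2\xi_2-\ell\tau_1\tau_2\,dt.
\end{equation}
Then $\la\nu_\tau,\nu_\tau\ra=0$ and $\la\nu_\tau,\bar\nu_\tau\ra=4\ell\im\tau_1\im\tau_2>0$. Let $l_\tau=l_\fp$, where $\bar\fp=\C\nu_\tau$ and $\bar\fn$ is spanned by the matrix unit $e_{12}$.

\begin{lemma}\label{lem:class1}
Let $\epsilon=0$. Then $l_\tau$ is a circle-invariant pluriclosed structure of flux $\ell$ on $X_Z$. For the Haar form $\mu$, its current is an $N=2$ current of central charge $6+6/\ell$.
\end{lemma}

\begin{proof}
The components $e^{i\tau_jt}z_j$ of $F$ are annihilated by $e_{12}^L$ and by $\pi(\nu_\tau)$. So $F$ is holomorphic for $l_\tau$. On the unit quaternions $\mathbf i,\mathbf j,\mathbf k$, the Cartan form takes the value $\pm2\ell$, and $S^3$ has volume $2\pi^2$. Hence the flux is $\pm\ell$, and it is positive by \eqref{eq:area}. Finally $|\rho|^2=1/2\ell$, and Theorem \ref{thm:groups} applies.
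\end{proof}

Next we describe $\cQ$. For $\tau=(i,i)$, the sections $b_R$, with $b\in\mathfrak{sl}_2$, and $\partial_t-\ell\,dt$ are orthogonal to the frame of $\bar l_\tau$ and commute with it. They form a holomorphic frame of $\cQ$, with anchors $w\mapsto-bw$ and $w\mapsto-w$ on $W$. So the pull-back of $\cQ$ to $W$ is
\[
\cQ_\ell=\mathfrak{gl}_2\otimes\cO_W,\qquad\pi(A)_w=Aw,\qquad\la A,A\ra=-2\ell\det A,
\]
where constant matrices bracket as linear vector fields. This Courant algebroid is $\operatorname{GL}_2(\C)$-equivariant. The associated current algebra appears in Witten's study of Hopf surfaces \cite{Wit}.

\begin{lemma}\label{lem:Q}
Let $X$ be a primary Hopf surface with any pluriclosed metric of flux $\ell$.
\begin{enumerate}
\item The pull-back of $\cQ$ to $W$ is isomorphic to $\cQ_\ell$. If $\gamma$ is linear, then $\cQ\cong\cQ_\ell/\la\gamma\ra$.
\item Each holomorphic vector field $\zeta$ on $X$ has a unique lift $s_\zeta\in H^0(X,\cQ)$, and
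\[
\la s_\zeta,s_\zeta\ra=-2\ell\det D\zeta(0).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By Laurent expansion, a class $\sigma\in H^1(W,\Omega^2)$ is determined by the numbers $\int_{S^3}f\sigma$, for polynomials $f$. If $\sigma$ is $\gamma$-invariant, then
\[
\int_{S^3}f\sigma=\int_{S^3}(f\circ\gamma^k)\sigma\longrightarrow f(0)\int_{S^3}\sigma\qquad(k\to\infty).
\]
So classes pulled back from primary Hopf surfaces are determined by their integrals over $S^3$. For the class of $\cQ$, this integral is a fixed non-zero multiple of $\ell$. This proves the first claim in (1). The second follows because the same integral detects the one-dimensional space $H^1(X,\Omega^2)$.

The lift in (2) exists and is unique because $h^{1,1}=h^{1,0}=0$. By (1), it gives a holomorphic map $s\colon W\to\mathfrak{gl}_2$ with $s(w)w=\zeta(w)$. By Hartogs' theorem, $s$ extends to the origin, where $s(0)=D\zeta(0)$. The function $\la s,s\ra=-2\ell\det s$ descends to $X$, so it is constant.
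\end{proof}

\subsection{T-dual Hopf surfaces}
Fix a circle-invariant pluriclosed metric of flux $\ell$ on $X_Z$. Its torsion differs from the three-form of $E_\ell$ by the differential of an invariant two-form. We may therefore regard it as an invariant pluriclosed structure $l$ on $E_\ell$.

The T-duality isomorphism $\psi$ of Cavalcanti and Gualtieri \cite{CG} exchanges $\partial_t$ with $dt$ and fixes their orthogonal complement, as in \cite[Proposition 4.14]{AAG}. Apply Lemma \ref{lem:rot} to the span of $\partial_t,dt$. We obtain an automorphism $\psi^{\mathrm{ch}}$ of the circle-invariant chiral de Rham complex, which agrees on generators with that of Linshaw and Mathai \cite{LM}. We also obtain the T-dual pluriclosed structure $\psi l$.

\begin{proposition}\label{prop:dual}
The complex surface defined by $\psi l$ is equivariantly biholomorphic to $X_{\hat Z}$, with $\hat Z$ as in \eqref{eq:mirrormap}. Its metric has flux $\ell$.
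\end{proposition}

\begin{proof}
Consider $\alpha=\la\partial_t,\cdot\ra|_{\bar l}$ as a $(0,1)$-form on $X_Z$. For sections $a,b$ of $\bar l$, the Courant algebroid axioms give $\bar\partial\alpha(a,b)=-\la[\partial_t,a],b\ra$, which vanishes by invariance. Hence $\alpha=\kappa\,\bar\partial t+\bar\partial f$, for some $\kappa\in\C$ and some complex function $f$. By averaging, we may take $f$ to be a function on $S^3$. Then
\begin{equation}\label{eq:s}
s=\partial_t-\kappa\,dt-df
\end{equation}
is orthogonal to $\bar l$, and $[s,\bar l]\subset\bar l$. So $s$ is the holomorphic lift of $iZ$. Since $\la s,s\ra=-2\kappa$, Lemma \ref{lem:Q} gives $\kappa=-\ell\tau_1\tau_2$. Thus $\hat Z=Z/\kappa$. Define
\[
\hat F\colon S^3\times\R\longrightarrow W,\qquad\hat F(z,t)=F(z,\vartheta),\qquad\vartheta=\frac{t-f(z)}{\kappa}\in\C.
\]

We show that $\hat F$ is holomorphic for $\psi l$. Write an invariant local section of $\bar l$ as $a=b+x\,\partial_t+y\,dt$, where $b,x,y$ are defined on $S^3$. As $F$ is holomorphic for $l$, we have $\pi(b)F+x\,\partial_tF=0$. This holds for real $t$, and hence for complex $t$. The equation $\la s,a\ra=0$ says that $y-\pi(b)f=\kappa x$. Since $\psi a=b+y\,\partial_t+x\,dt$, we get
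\[
\pi(\psi a)\hat F=\pi(b)F+\frac{y-\pi(b)f}{\kappa}\,\partial_tF=0.
\]

Up to an invertible matrix, $d\hat F$ equals $dz+iZ(z)\,d\vartheta$. Suppose that a covector of $\C^2$ annihilates this form. Evaluating on $\partial_t$ shows that it annihilates $Z(z)$. It then annihilates $T_zS^3$, which spans $\C^2$ over $\C$, so it is zero. Thus $\hat F$ is a local biholomorphism.

Finally, $\hat F(z,t)=\exp(it\hat Z)\hat F(z,0)$. So $\hat F$ descends to a local biholomorphism $M\to X_{\hat Z}$ of compact manifolds, which is a covering. As $W$ is simply connected, $\hat F$ is bijective. The Courant algebroid is still $E_\ell$, so the flux is $\pm\ell$, and it is positive by \eqref{eq:area}.
\end{proof}

\begin{remark}
The curve $C$ has modulus $\tau_1$, and its area is $4\pi^2\im(-1/\hat\tau_1)$ by \eqref{eq:area}. So T-duality exchanges the area of $C$ with the imaginary part of the modulus of $\hat C$, as in mirror symmetry for elliptic curves. Different logarithms $Z$ of the same contraction give different circle actions, and in general different mirrors.
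\end{remark}

\subsection{The mirror theorem}
We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $X_Z$ be a primary Hopf surface, let $\ell>0$, and define $\hat Z$ by \eqref{eq:mirrormap}.
\begin{enumerate}
\item Let $l$ be any circle-invariant pluriclosed structure of flux $\ell$ on $X_Z$, and let $\mu$ be any invariant volume form. Then $\hat l=\psi\bar l$ is a pluriclosed structure on the conjugate of $X_{\hat Z}$. The currents $J=J(l,\mu)$ and $\hat J=J(\hat l,\mu)$ satisfy
\[
\psi^{\mathrm{ch}}(J)=-\hat J,\qquad\psi^{\mathrm{ch}}(G)=\hat G.
\]
\item If $X_Z$ is of class $1$, take $l=l_\tau$ and the Haar form. Then $\hat l=\bar l_{\hat\tau}$, and $J,\hat J$ are $N=2$ currents of central charge $6+6/\ell$.
\item If $X_Z$ is of class $0$, then $J(l,\mu)$ is not an $N=2$ current for any pluriclosed structure $l$ on $X_Z$ and any volume form $\mu$, invariant or not.
\end{enumerate}
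\end{theorem}

\begin{proof}
For (1), Proposition \ref{prop:dual} identifies the surface. By Lemmas \ref{lem:frame} and \ref{lem:rot}, $\psi^{\mathrm{ch}}(J)=J(\psi l,\mu)=-\hat J$. The formula for $G$ follows from its definition.

For (2), equation \eqref{eq:nu} gives $\psi\nu_\tau=-\ell\tau_1\tau_2\,\nu_{\hat\tau}$. Hence $\psi l_\tau=l_{\hat\tau}$, and Lemma \ref{lem:class1} applies to both sides.

For (3), the holomorphic vector fields on a surface of class $0$ are spanned by the commuting fields
\begin{equation}\label{eq:Z0}
Z_0=mz_1\partial_1+z_2\partial_2,\qquad N=z_2^m\partial_1;
\end{equation}
see \cite{Weh}. For $\zeta=aZ_0+bN$, we have $\det D\zeta(0)=ma^2$. By Lemma \ref{lem:Q}, the lift $s_N$ is therefore orthogonal to every holomorphic section of $\cQ$. Regard $s_N$ as a section of $V_-\otimes\C$.

Suppose that $J(l,\mu)$ is an $N=2$ current. By Proposition \ref{prop:sym}, $Y^{1,0}$ is holomorphic, and $\cL s_N$ is a holomorphic section of $V_-\otimes\C$. Its anchor is $[Y^{1,0},N]=0$, so $\cL s_N=0$ by uniqueness of lifts. By Lemma \ref{lem:bochner}, $\bar s_N$ is holomorphic. Hence $\la s_N,\bar s_N\ra=0$. This is impossible, because $V_-$ is definite and $s_N\neq0$.
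\end{proof}

\begin{remark}
By Theorem \ref{thm:groups}, the current in (2) commutes with a second $N=2$ current $J(l'_\fq,\mu)$, of central charge $6-6/\ell$. The map $\psi^{\mathrm{ch}}$ sends it to $J(l'_{\psi\fq},\mu)$, which commutes with $\hat J$. So on class $1$ the duality is a $(2,2)$ mirror symmetry, a possibility raised in \cite[Remark 4.22]{AAG}.
\end{remark}

\subsection{The half-twisted model}
The relations \eqref{eq:rel}, for holomorphic functions and holomorphic sections of $\cQ$, define a sheaf $\Och_X(\cQ)$. We take this sheaf as the definition of the \emph{half-twisted model} (compare \cite[Proposition 4.20]{AAG}). By Lemma \ref{lem:Q} and its proof, it depends only on $X$ and $\ell$. Let $p\colon X\to S^3$ be the quotient by the circle. The \emph{equivariant half-twisted model} is $\mathcal H(X)=(p_*\Och_X(\cQ))^{S^1}$.

\begin{theorem}\label{thm:half}
For every primary Hopf surface $X_Z$ and every $\ell>0$, T-duality induces an isomorphism $\mathcal H(X_Z)\cong\mathcal H(X_{\hat Z})$ of sheaves of SUSY vertex algebras on $S^3$.
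\end{theorem}

\begin{proof}
The circle action is generated by $(Ss)_{(0)}$, with $s$ as in \eqref{eq:s}. Near any point, choose holomorphic coordinates with $iZ=\partial_{w_2}$, and identify $\cQ$ with the standard Courant algebroid. A holomorphic $B$-field removes the $dw_1$ component of $s$. Since $\la s,s\ra=-2\kappa$, we then have $s=\partial_{w_2}-\kappa\,dw_2$. So $s$ acts by the Lie derivative along $\partial_{w_2}$.

In this chart, $\Och_X(\cQ)$ is the $bc$-$\beta\gamma$ system \cite{MSV}. Its sections are uniquely finite sums $\sum\no{f_PP}$, where $f_P$ is holomorphic and $P$ runs over ordered monomials in the $S^k\partial_{w_j}$ and $S^kdw_j$, for $k\geq0$. The invariant sections are those with $f_P=f_P(w_1)$. The relations \eqref{eq:rel} among invariant generators suffice to bring any expression in those generators to this normal form. Hence $\mathcal H(X)$ is the sheaf generated by the invariant holomorphic functions and the invariant holomorphic sections of $\cQ$, subject only to \eqref{eq:rel}.

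An invariant function $f$ is holomorphic when $df\perp\bar l$. An invariant section $b$ of $\bar l^\perp$ is holomorphic when $[a,b]\in\bar l$ for all invariant sections $a$ of $\bar l$. By Lemma \ref{lem:rot}, $\psi$ fixes $df$ and preserves pairings, brackets and anchors on invariant elements. It therefore identifies the generators and relations for $l$ with those for $\psi l$. Proposition \ref{prop:dual} completes the proof.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Removing equivariance}
We compare the full chiral algebras $\HH(X)=H^*(X,\Och_X(\cQ))$, graded by degree and weight. For a surface of class $1$, define the \emph{resonance lattice}
\[
\mathcal R(X_Z)=\{\mathbf m\in\Z^2: m_1\tau_1+m_2\tau_2\in\Z\}.
\]
Taking imaginary parts shows that it is either $0$ or $\Z(p,-q)$, with $p,q>0$.

\begin{theorem}\label{thm:full}
Let $X=X_Z$ and $\hat X=X_{\hat Z}$, both with flux $\ell$.
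\begin{enumerate}
\item Suppose that neither $\Z\tau_1+\Z\tau_2$ nor $\Z\hat\tau_1+\Z\hat\tau_2$ contains a non-zero integer. Then T-duality induces an isomorphism $\HH(X)\cong\HH(\hat X)$. This applies to every surface of class $0$, and whenever $\tau_1=\tau_2$.
\item If $X$ is of class $1$, then $\HH(X)$ and $\HH(\hat X)$ are isomorphic as bigraded SUSY vertex algebras if and only if $\mathcal R(X)$ and $\mathcal R(\hat X)$ agree, up to exchanging the two coordinates.
\end{enumerate}
\end{theorem}

\begin{proof}
In each weight, $\Och_X(\cQ)$ has a natural finite filtration by the usual ordering of monomials \cite{MSV}. The associated graded sheaf is the symmetric superalgebra on one copy of $T_X\oplus T_X^*$ in each weight $\frac12,1,\frac32,\dots$, with the copies of non-integral weight odd. Holomorphic $B$-fields act trivially on it. In particular, $\HH(X)$ is finite-dimensional in each weight. For a $\gamma$-equivariant sheaf $\mathcal A$ on $W$, we use the exact sequence
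\begin{equation}\label{eq:wang}
\cdots\to H^k(X,\mathcal A/\gamma)\to H^k(W,\mathcal A)\xrightarrow{\gamma-1}H^k(W,\mathcal A)\to H^{k+1}(X,\mathcal A/\gamma)\to\cdots.
\end{equation}
Recall that $H^0(W,\cO)$ and $H^1(W,\cO)$ have as topological bases the monomials $z_1^az_2^b$ with $a,b\geq0$ and with $a,b<0$, respectively, and that $H^2(W,\cO)=0$.

\emph{Proof of} (1). Each circle fibre has a basis of invariant Stein neighbourhoods, products of a disc and an annulus. So $p$ has no higher direct images on $\Och_X(\cQ)$, and averaging gives $\HH(X)^{S^1}=H^*(S^3,\mathcal H(X))$. By Theorem \ref{thm:half}, it suffices to show that the circle acts trivially on $H^*(X,\mathcal T)$ for every tensor bundle $\mathcal T$, and likewise for $\hat X$.

The field $Z$ acts semisimply on this space, with integer eigenvalues. So it is enough to show that its eigenvalues lie in $\Z\tau_1+\Z\tau_2$. In class $1$ this holds because the commuting fields $iz_j\partial_j$ generate circle actions. In class $0$, write $Z=\tau_2Z_0+\epsilon N$ as in \eqref{eq:Z0}, where $iZ_0$ generates a circle action. The $Z_0$-eigenspaces of $H^*(W,\mathcal T)$ are finite-dimensional, and $N$ is nilpotent on them because $[z_1\partial_1,N]=-N$. By \eqref{eq:wang}, $N$ is nilpotent on $H^*(X,\mathcal T)$. So the eigenvalues of $Z$ lie in $\Z\tau_2$.

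For the last sentence of (1), note that in both cases the two groups are $\Z\tau_2$ and $\Z\hat\tau_2$.

\emph{Proof of} (2). Let $A_{\mathbf m}$ be the subspace of $H^*(W,\Och_W(\cQ_\ell))$ on which the diagonal torus acts by the character $\mathbf m$. It is finite-dimensional in each weight, and $\gamma$ acts on it by $e^{2\pi i\,\mathbf m\cdot\tau}$. Put $A_{\mathcal R}=\bigoplus_{\mathbf m\in\mathcal R}A_{\mathbf m}$, where $\mathcal R=\mathcal R(X)$.

Compute $A_{\mathcal R}$ with the Stein cover $\{z_1\neq0\},\{z_2\neq0\}$. Cochains with character in $\mathcal R$ are $\gamma$-invariant, so they descend to $X$ by Lemma \ref{lem:Q}(1). This gives a homomorphism $A_{\mathcal R}\to\HH(X)$. Let $\eta$ generate $H^1(X,\C)$. The connecting map in \eqref{eq:wang} sends the pull-back of a class to its product with $\eta$, up to a non-zero constant. Taking isotypic components in \eqref{eq:wang}, we obtain
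\begin{equation}\label{eq:HX}
\HH(X)\cong A_{\mathcal R}\otimes\Lambda[\eta].
\end{equation}
The exchange of $z_1$ and $z_2$ acts on $\cQ_\ell$, so the condition in (2) is sufficient.

For necessity, we recover $\mathcal R$ from graded dimensions, recording the weight by a variable $y$. Consider the symmetric superalgebra above with $T_X\oplus T_X^*$ replaced by $\mathfrak{gl}_2$. Let $c_k(y)$ be the graded dimension of its part of character $(k,-k)$. Then $c_k=c_{-k}$. For $k\geq1$, the lowest power in $c_k$ is $y^{k-1/2}$, given by one odd and $k-1$ even root vectors.

The bundle $\cQ_\ell=\mathfrak{gl}_2\otimes\cO_W$ is an equivariant extension of $T_W$ by $T_W^*$. By additivity of Euler characteristics and the description of $H^*(W,\cO)$,
\[
\chi_{\mathbf m}:=\dim_yA^0_{\mathbf m}-\dim_yA^1_{\mathbf m}=\sum_{k\leq m_1}c_k-\sum_{k<-m_2}c_k.
\]
Hence $\chi_0=c_0$ and $\chi_{(a,-b)}+\chi_{(-a,b)}=c_a+c_b$. By \eqref{eq:HX}, if $\mathcal R=\Z(p,-q)$, then
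\[
\dim_y\HH^0(X)-\dim_y\HH^2(X)=c_0+\sum_{j\geq1}(c_{jp}+c_{jq}).
\]
If $\mathcal R=0$, the difference is $c_0$. As the $c_k$ with $k\geq1$ have distinct lowest powers, this series distinguishes the two cases and determines the unordered pair $\{p,q\}$.
\end{proof}

For example, take $\tau=(ix,ix+1)$ with $\ell x^2$ irrational. Then $\mathcal R(X)=\Z(1,-1)$ and $\mathcal R(\hat X)=0$. So the full chiral algebras differ, although their invariant parts are isomorphic.

\subsection{Mirrors in higher dimensions}
We return to the setting of Section \ref{sec:groups}. T-duality of group manifolds along a torus is studied in \cite{ADRS,CG,DvE}. Theorem \ref{thm:groups} lets us lift it to $N=2$ algebras.

Let $\Lambda=\{v\in\ft:\exp(2\pi v)=1\}$, and choose $B$ so that $\frac12B$ is integral on $\Lambda$. Such a metric exists on every $K$. Let $\Lambda^*\supset\Lambda$ be the dual lattice for $\frac12B$, and put $\Gamma=\exp(2\pi\Lambda^*)$. Then $K$ and $\hat K=\Gamma\backslash K$ are principal bundles over $\TT\backslash K$, for the dual tori $\TT$ and $\TT/\Gamma$. The structures $l_\fp$ are invariant under left translation by $\TT$, so they descend to $\hat K$. Let $\psi\in O(\fa)$ be $1$ on $\ft_L$ and $-1$ on $\ft_R$.

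\begin{theorem}\label{thm:higher}
For every compact connected Lie group $K$ of even dimension and every positive $\fp$, the manifolds $(K,l_\fp)$ and $(\hat K,\bar l_{\psi\fp})$ are $(0,2)$ mirrors. That is, their currents are $N=2$ currents of central charge $3n+12|\rho|^2$, and T-duality induces an isomorphism of invariant chiral de Rham complexes which realises \eqref{eq:involution}.
\end{theorem}

\begin{proof}
The $\ft$-component of $\theta^R$ gives connections $A$ on $K$ and $\hat A$ on $\hat K$, with the same curvature. For $v\in\ft$, put $v^\flat=\frac12B(A,v)$. By \eqref{eq:LR}, $v_R=-v^R+v^\flat$. This section acts on $E$ by the Lie derivative along $-v^R$, so $dv^\flat=-\iota_{v^R}H$. Thus $H+\frac12B(A\wedge dA)$ is basic. On the fibre product of $K$ and $\hat K$, it follows that
\[
\hat H-H=-\tfrac12\,dB(A\wedge\hat A).
\]
The two-form $B(A\wedge\hat A)$ is non-degenerate on the fibres, so the two bundles are T-dual.

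Identify invariant sections on $K$ and $\hat K$ by pull-back. The isomorphism of \cite{CG} exchanges $v^R$ with $v^\flat$, and fixes horizontal vectors and forms. So it is $-1$ on $\ft_R$ and the identity on the orthogonal complement, that is, it is $\psi$. Lemma \ref{lem:rot}, applied to $\ft_R$, gives $\psi^{\mathrm{ch}}J(l_\fp,\mu)=J(l_{\psi\fp},\mu)$. Now apply Lemma \ref{lem:frame} and Theorem \ref{thm:groups}.
\end{proof}

Taking $\fp\subset(\ft_L)_\C$ gives the Bismut-flat structures on $K$. For example, the simply connected Calabi--Eckmann threefold $S^3\times S^3$, with integer fluxes $\ell_1,\ell_2$, is mirror to the product of lens spaces $S^3/\Z_{\ell_1}\times S^3/\Z_{\ell_2}$.

\appendix
\section{A trace identity}

We prove the fact used in Proposition \ref{prop:sym}.

\begin{lemma}\label{lem:trace}
Let $I,\beta$ be smooth curves of real skew-symmetric matrices, with $I^2=-1$, which satisfy \eqref{eq:ode}. Then $\dot I=\beta=0$.
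\end{lemma}

\begin{proof}
Put $A=\dot I$, which is skew and anticommutes with $I$. The equations are
\[
\text{(a)}\quad\dot A=-IA-I\beta I,\qquad\qquad\text{(b)}\quad\dot\beta I+2\beta A=\beta.
\]
Differentiating $AI+IA=0$ and using (a), we get $I\beta+\beta I=-2A^2$. So $\beta=IA^2+\beta_0$, where $\beta_0$ is skew and anticommutes with $I$. Put $\nu=-\tr A^2=\tr(\beta I)$.

From the first expression for $\nu$ and (a), we get $\dot\nu=2\tr(\beta A)$. From the second expression and the trace of (b), we get $\dot\nu=-\tr(\beta A)$. Hence $\tr(\beta A)=0$ identically.

Multiply (b) on the right by $I$ and by $AI$, and take traces. This gives
\[
\tr(\beta AI)=\tfrac12\nu,\qquad\tr(\dot\beta A)=\tfrac12\nu+2\tr A^4.
\]
Since $I\beta I=-IA^2+\beta_0$, equation (a) gives $\tr(\beta\dot A)=\frac12\nu-\tr A^4-\tr\beta_0^2$. Differentiating $\tr(\beta A)=0$, we conclude that
\[
0=\nu+\tr A^4-\tr\beta_0^2.
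\]
The three summands $\nu$, $\tr A^4$ and $-\tr\beta_0^2$ are non-negative. Hence $A=\beta_0=0$, and $\beta=0$.
\end{proof}

\end{document}
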